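# Fragile Equilibria: Purification with Correlated Shocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harsanyi's purification theorem justifies a mixed equilibrium as the limit of play under small, independent payoff shocks. We determine when this justification survives correlation. If shocks may depend weakly on a common state with finitely many values, a regular Nash equilibrium is always approachable if and only if at most two agents randomize. With three or more randomizing agents, the equilibrium is not robust to incomplete information. In a generic game, vanishing shocks can replace it with any nearby point of its face of the correlated equilibrium polytope. As a result, correlation can improve on the worst Nash equilibrium of a generic game, at vanishing cost and regardless of equilibrium selection, exactly when three or more agents mix in it.

## 1. Introduction

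A mixed equilibrium asks indifferent agents to randomize independently and with exactly the right probabilities. The standard defense is the purification theorem of Harsanyi (1973a): when payoffs are subject to small private shocks, every regular equilibrium is a limit of equilibria in which agents simply follow their shocks. The theorem derives independent play from independent shocks. Yet the costs of competing firms, or the moods of voters, have common components. Does a mixed equilibrium remain a valid prediction when shocks are slightly correlated?

A second question arises from Rudov, Sandomirskiy, and Yariv (2026), henceforth RSY. They show that a regular Nash equilibrium is an extreme correlated equilibrium if and only if at most two agents randomize. With three or more, a mediator can generically raise welfare. The mediator, however, only adds an equilibrium, and agents who ignore her can go on playing the original one. Can correlation remove the original equilibrium, so that the gain does not rest on selection?

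This paper answers both questions, and the same threshold governs both answers.

For an illustration, take the three-agent matching pennies of Jordan (1993). Actions are $\pm1$, payoffs are $a_1a_2$, $a_2a_3$, and $-a_3a_1$, and uniform mixing is the only equilibrium. Let agent $i$ observe a sign $s_i$, where the signs have density $1+\lambda s_1s_2s_3$ relative to fair coins, and give her a tiny bonus for playing $s_i$. Any two signs are independent, so her sign tells her nothing about the opponent she cares about. If she plays each action about half the time, she must therefore almost always follow her sign. But then $\mathbb E[a_1a_2a_3]\approx\lambda$, however small the bonus. The example is special because nobody cares about this correlation. In general, agents notice correlation and can undo it by adjusting their mixing. Our task is to find out when they always can.

**Purification.** Section 3 shows that a regular equilibrium survives all weakly correlated shocks if and only if at most two agents randomize. In two-agent games, it survives finite-state correlation of any strength.

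**Robustness.** A regular equilibrium with three or more mixers is never robust in the sense of Kajii and Morris (1997). The failure requires no long chain of contagion and occurs when payoffs are almost common knowledge.

**Guaranteed improvements.** Section 4 shows that, in a generic game, a designer can choose which nearby point of the equilibrium's face takes its place. The welfare and Pareto gains of RSY can thus be secured against adversarial equilibrium selection.

**Binary actions.** Our general construction uses rare types with non-negligible shocks. Section 5 dispenses with them when three agents mix over two actions each. A single bounded shock distribution, scaled to zero as in Harsanyi's model, then typically suffices.

**Summing up.** Extremality separates the regular equilibria that survive correlated noise from those that correlated noise can eliminate.

### Related literature

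Harsanyi (1973a) and Govindan, Reny, and Robson (2003) prove purification for independent shocks. We follow the latter in letting shocks vanish in probability. Carlsson and van Damme (1993) show that highly correlated signals can eliminate equilibria of $2\times2$ games. Their signals share a continuum of states, which our definition excludes. To our knowledge, neither direction of our characterization was known.

Building on Rubinstein (1989), Kajii and Morris (1997) show that even a unique strict equilibrium can fail to be robust, while a unique correlated equilibrium is robust. Einy, Haimanko, and Lagziel (2022) show that a stronger notion, imposed on all nearby equilibria, is equivalent to uniqueness of the correlated equilibrium. We obtain a necessary condition for the original notion that depends only on the support.

Morris, Oyama, and Takahashi (2024) study information design under adversarial selection in binary-action supermodular games. Monderer and Tennenholtz (2004) implement correlated equilibria by promising large off-path payments. Our designer leaves the payoffs of almost all types untouched.

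Several tools are borrowed. Counting incentive constraints against directions of correlation is the method of RSY. Moving or canceling fixed points within a component goes back to O'Neill (1953), and Govindan and Wilson (2005) and Govindan, Laraki, and Pahl (2023) do so with payoff perturbations. The vanishing of degree under a torus action is standard (Ize and Vignoli, 2003). Auxiliary players that compute appear in Bubelis (1979) and Daskalakis, Goldberg, and Papadimitriou (2009), and our threshold types form a network as in Cybenko (1989). Takahashi (2020) and Hoshino and Ui (2026) use types without dominant actions to break the robustness of potential maximizers. The main new ingredient is a correlation device that connects the Nash equilibrium to a correlated one while giving degree zero to every unwanted component.

## 2. Model

There are $n\ge2$ agents with finite action sets $A_i$ and payoffs $u_i\colon A\to\mathbb R$. Fix a Nash equilibrium $\nu$ with support $S=\prod_iS_i$, and let $k$ be the number of agents who randomize. Distances between distributions are in $\ell^1$.

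Let $D_i=\{v\in\mathbb R^{S_i}:\sum_av(a)=0\}$ and $d_i=|S_i|-1$. For a signed measure $\rho$ on $A_{-i}$, let $U_i(\rho)\in D_i$ be the vector of payoffs of the actions in $S_i$ against $\rho$, minus its average. Define $G_{ij}\colon D_j\to D_i$ by $G_{ij}z=U_i(z\otimes\nu_{-ij})$, and set $G_{ii}=0$.

The equilibrium is **regular** if actions outside $S_i$ are not best replies and the block matrix $G$ is invertible. All equilibria of a generic game are regular (Harsanyi, 1973b), where generic means on an open set of full measure.

Regularity makes each block row of $G$ onto, so $d_i\le\sum_{j\ne i}d_j$. It also lets us fix $\delta>0$ with two properties:

- At beliefs within $3\delta$ of $\nu_{-i}$, every action in $S_i$ is strictly better than every other action.
- No other equilibrium of the game, or of its restriction to $S$, lies within $3\delta$ of $\nu$.

The **face** of $\nu$ is the smallest face of the correlated equilibrium polytope containing it. Near a regular $\nu$ it coincides with $\nu+\mathcal T$ (RSY, Appendix A.1), where
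$$\mathcal T=\Big\{\tau\in\mathbb R^S:\ \sum_a\tau(a)=0,\ \ U_i(\tau(a_i,\cdot))=0\text{ for all }i\text{ and }a_i\in S_i\Big\}.$$

**Perturbations.** An unobserved state $\omega\in\{1,\dots,N\}$ is drawn from a prior $q$. Given $\omega$, agents draw independent types $t_i$. Agent $i$ observes only $t_i$, holds a posterior $\beta_i(t_i)$ over states, and has payoffs $u_i+\xi_i(t_i)$ with $\xi_i(t_i)\in\mathbb R^A$. The case $N=1$ is that of independent shocks. The **outcome** of a Bayesian Nash equilibrium is the induced distribution on $A$.

A sequence of perturbations is **vanishing** if $N$ is fixed and all shocks converge to zero in probability. It is **$\eta$-correlated** if, for every agent $i$,
$$\Pr\big(\|\beta_i(t_i)-q\|>\eta\big)\to0.\tag{1}$$

We call $\nu$ **approachable** along a sequence if it is a limit of equilibrium outcomes of the perturbed games. We call it **purifiable under correlation** if, for some $\eta>0$, it is approachable along every $\eta$-correlated vanishing sequence.

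We allow mixed strategies in the perturbed games. When types are atomless, every equilibrium outcome is also that of a pure equilibrium (Milgrom and Weber, 1985).

## 3. A Characterization of Purifiable Nash Equilibria

**Theorem 1.** *A regular Nash equilibrium is purifiable under correlation if and only if at most two agents randomize.*

By Theorem 1 of RSY, a regular equilibrium is therefore purifiable under correlation exactly when it is extreme. Both directions hold in stronger forms. For the positive direction, correlation between the two mixers need not be weak.

**Proposition 1.** *Let $\nu$ be regular, with every agent other than 1 and 2 playing a pure action. Then $\nu$ is approachable along every vanishing sequence in which those other agents satisfy (1) with $\eta=\delta$. In particular, every regular equilibrium of a two-agent game is approachable along every vanishing sequence.*

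The proof is in Appendix A. Its logic is that correlation between two agents is reciprocal. Each pattern in agent 1's play that agent 2 can detect corresponds to a pattern in agent 2's play that agent 1 can detect. By regularity, small adjustments of the latter can hold the former in check.

Some restriction on the other agents is needed. A bystander who learns a mixer's shock may predict her action and deviate.

The negative direction follows from Theorem 2 below. The perturbations constructed there have finitely many types, and with probability tending to one all shocks are exactly zero.

Kajii and Morris (1997) call an equilibrium **robust** if every countable Bayesian game, in which with high enough probability all agents know that their payoffs are $u$, has an equilibrium outcome near it. Our perturbations are games of this kind.

**Corollary 1.** *At most two agents randomize in any robust regular equilibrium.*

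In our construction, each unperturbed type assigns probability close to one to all types being unperturbed. Payoffs are thus common $p$-belief with $p\to1$ in the sense of Monderer and Samet (1989).

## 4. Guaranteed Utilitarian and Pareto Improvements

We now ask where play goes once $\nu$ is gone. Fix $\eta>0$ and an open neighborhood $\mathcal O$ of the set of other Nash equilibria. If there are none, $\mathcal O$ may be empty.

Say that $\mu$ **replaces** $\nu$ if, along some $\eta$-correlated vanishing sequence, every accumulation point of equilibrium outcomes either equals $\mu$ or lies in $\mathcal O$.

**Theorem 2.** *Let $\nu$ be a regular Nash equilibrium in which three or more agents randomize. For every $\eta$ and $\mathcal O$:*

1. *Some correlated equilibrium $\mu\ne\nu$ replaces $\nu$.*
2. *In a generic game, every point of the face of $\nu$ that is sufficiently close to $\nu$ replaces $\nu$.*

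*The perturbations can be chosen with finitely many types and uniformly bounded shocks, all of which equal zero with probability tending to one.*

Taking $\mathcal O$ to exclude $\nu$ gives the negative direction of Theorem 1. If $\nu$ is the only Nash equilibrium, all equilibrium outcomes converge to $\mu$.

The theorem also holds for shocks that have densities and are the agents' only information. To see this, add to each type independent noise on a tiny ball, with disjoint supports for different types. Equilibria of a finite Bayesian game are upper hemicontinuous, so the conclusion is unaffected.

The proof, in Appendix B, has three steps.

1. We design payoff-irrelevant signals under which a continuous path of equilibria leads from $\nu$ to $\mu$. This step needs three mixers.
2. Signals usually create many other equilibria. We give each signal an angular coordinate and make the device invariant under rotations. Invariant equilibria have Nash outcomes, and every component containing none has degree zero. An arbitrarily small change in incentives can then cancel those components and move the remaining equilibria near $\nu$ to the far end of the path.
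3. The required change in incentives depends on the strategy profile. We produce it with rare types, whose play responds to that of the unperturbed types.

RSY prove two facts about $\mathcal T$ in generic games (their Appendix B). If $k\ge3$, it contains a direction that raises utilitarian welfare. If $k\ge8+\log_2n$, it contains one that raises every agent's payoff. Theorem 2 turns these possibilities into guarantees.

**Corollary 2.** *In a generic game, suppose that $\nu$ has strictly lower utilitarian welfare than every other Nash equilibrium, and let $\eta$ be small. The following are equivalent:*

- *Along some $\eta$-correlated vanishing sequence, the welfare of every equilibrium eventually exceeds that of $\nu$ by a fixed amount.*
- *Three or more agents randomize at $\nu$.*

*If $\nu$ is the only Nash equilibrium and $k\ge8+\log_2n$, the sequence can be chosen so that every equilibrium eventually makes every agent strictly better off.*

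Here welfare is computed from $u$. To obtain the corollary, take $\mu$ in an improving direction and let $\mathcal O$ consist of the outcomes whose welfare exceeds that of $\nu$ by a small fixed margin. When $k\le2$, Theorem 1 rules out any guaranteed gain. If the shocks are read as transfers, their expected cost tends to zero while the gain does not.

## 5. Binary-Action Games

Suppose that agents 1, 2, and 3 each mix over two actions, with no restriction on the others. Let $V_i$ be the payoff of agent $i$'s first action minus that of her second, and let $b_j$ be the probability of agent $j$'s first action. For $\{i,j,l\}=\{1,2,3\}$, evaluate at $\nu$
$$g_{ij}=\frac{\partial V_i}{\partial b_j},\qquad c_i=\frac{\partial^2V_i}{\partial b_j\partial b_l},\qquad \chi=\frac{c_1g_{21}g_{31}}{g_{23}g_{32}}+\frac{c_2g_{13}g_{21}}{g_{23}^2}+\frac{c_3g_{12}g_{31}}{g_{32}^2}.$$

**Proposition 2.** *Let $\nu$ be regular, with $g_{23}g_{32}\ne0$ and $\chi\ne0$. For every $\eta>0$ there is a single $\eta$-correlated perturbation, with bounded shocks that have densities, such that $\nu$ is not approachable when the shocks are multiplied by $\varepsilon\to0$.*

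At a symmetric equilibrium of a symmetric game, $\chi=3c_1$. The proposition thus covers the symmetric equilibrium of the volunteer's dilemma with three or more agents.

In the proof, given in Appendix C, agent 1 receives a bonus for following a signal. If she follows it with intensity $x$, the adjustments of agents 2 and 3 change her incentive by a multiple of $x^2$. This feedback has a fixed sign, so it cannot offset a bonus of the same sign.

## 6. Discussion

Like other tests of robustness, ours is a worst-case test of exact equilibrium. The perturbations are tailored to the game, and $\nu$ remains an approximate equilibrium of them. We do not claim that typical correlated shocks eliminate it.

Theorem 2 is also local. We do not know which distant correlated equilibria can replace $\nu$. Nor do we know whether the rare types can be avoided beyond the setting of Section 5.

## Appendix A. Proofs Pertaining to Two Mixing Agents

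**Proof of Proposition 1.** It suffices to show that every subsequence has a further subsequence along which equilibrium outcomes come arbitrarily close to $\nu$. We suppress the sequence index and write $\{i,j\}=\{1,2\}$. By regularity, $G_{12}$ and $G_{21}$ are invertible.

*The visible part of the correlation.* Pass to a subsequence along which $q$ converges, and let $\Omega$ be the support of the limit. Give $\mathbb R^\Omega$ the inner product weighted by the limit prior. For $f\in\mathbb R^\Omega$, write $\beta_if=\sum_{\omega\in\Omega}\beta_i(\omega)f(\omega)$.

Along a further subsequence, the quadratic forms $f\mapsto\mathbb E(\beta_if)^2$ converge to forms $Q_i$. Let $L_i=(\ker Q_i)^\perp$. Since $\mathbb E\beta_if\to\langle1,f\rangle$, the space $L_i$ contains the constants.

Let $H_i$ be the orthogonal projection of $L_j$ onto $L_i$. It contains the constants, and there is an orthogonal decomposition
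$$L_i=H_i\oplus(L_i\cap L_j^\perp).$$
Hence $H_j\cap L_i^\perp=\{0\}$, so $Q_i$ is positive definite on $H_j$. Moreover, a vector of $H_j$ that is orthogonal to $H_i$ is orthogonal to $L_i$ and so vanishes. The inner product therefore pairs $H_1$ and $H_2$ nondegenerately.

*Ordinary types.* There are numbers $\varepsilon\to0$ such that the following hold with probability tending to one:

- Every shock is at most $\varepsilon$.
- For $i=1,2$, the posterior puts mass at most $\varepsilon$ outside $\Omega$, and $|\beta_if|\le\varepsilon$ for all unit vectors $f\in L_i^\perp$.
- Every other agent's posterior is within $\delta$ of $q$.

Call a type ordinary if it meets the conditions that concern it. Temporarily restrict ordinary types to the support of $\nu$. All $o(1)$ terms below are uniform over such restricted strategies $\sigma$.

For $\omega\in\Omega$, let $z_i(\omega)$ be the projection of $\mathbb E[\sigma_i\mid\omega]-\nu_i$ onto $D_i$. The discarded part is $o(1)$. For $f\in L_i^\perp$,
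$$\langle z_i,f\rangle=\mathbb E[(\sigma_i-\nu_i)\beta_if]+o(1)=o(1),$$
so $z_i$ is within $o(1)$ of $L_i\otimes D_i$.

Let $\bar z_i$ be the projection of $z_i$ onto $H_i\otimes D_i$. The decomposition of $L_i$ has two consequences:

- (A1) An ordinary type of agent $i$ has belief $(\nu_j+\beta_i\bar z_j)\otimes\nu_{-ij}+o(1)$.
- (A2) The outcome is $\nu+O(|\bar z_1|+|\bar z_2|)+o(1)$.

*An auxiliary game.* Fix a small $\rho>0$ and add two players. The $j$th of them chooses $w_j\in H_j\otimes D_j$ with $|w_j|\le\rho$ to minimize $\langle\bar z_i-w_i,G_{ij}w_j\rangle$. Ordinary types of agent $i$ receive the additional payoff vector $G_{ij}\beta_i(w_j-\bar z_j)$ on $S_i$.

This game has an equilibrium by Glicksberg (1952). Indeed, strategy sets are convex and weak* compact, and we may divide each type's payoff by $1+|\xi_i|$. Payoffs are then affine in own strategy and jointly continuous, because opponents enter through finitely many conditional expectations.

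By (A1), ordinary types of agent $i$ maximize $G_{ij}\beta_iw_j$ over $S_i$ up to $o(1)$. For $v\in D_i$, the quantity $\max_av(a)-\nu_i\cdot v$ is at least a positive constant times $|v|$. Since $Q_i$ is positive definite on $H_j$ and posteriors are bounded, there is $c>0$ such that
$$\langle\bar z_i,G_{ij}w_j\rangle=\mathbb E[(\sigma_i-\nu_i)\cdot G_{ij}\beta_iw_j]+o(1)\ge c|w_j|-o(1).$$

Suppose that $\bar z_i\ne w_i$. By nondegeneracy, the $j$th added player minimizes a nonzero linear functional. Thus $|w_j|=\rho$, the minimum is negative, and
$$c\rho-o(1)\le\langle\bar z_i,G_{ij}w_j\rangle<\langle w_i,G_{ij}w_j\rangle=O(\rho^2).$$
This is impossible for small $\rho$, far enough along the sequence. Hence $\bar z_i=w_i$ for both agents, and the additional payoffs vanish.

By (A2), the outcome is within $O(\rho)+o(1)$ of $\nu$. Every ordinary type's belief is within $\delta+O(\rho)+o(1)$ of her belief at $\nu$. For agents 1 and 2 this follows from (A1), and for the others it follows from (A2) and the bound on posteriors.

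The restriction to the support therefore does not bind, and we have an equilibrium of the perturbed game. As $\rho$ is arbitrary, the proof is complete. ∎

## Appendix B. Proofs Pertaining to Three or More Mixing Agents

Number the mixers $1,\dots,k$ so that $d_1\ge\dots\ge d_k\ge1$. Until Section B.4, we restrict actions to $S$ and suppress the other agents.

### B.1 Admissible Directions

For a set $I$ of mixers, let $E_I=\bigotimes_{i\in I}D_i\otimes\nu_{-I}$. Then $\mathbb R^S=\bigoplus_IE_I$, so a vector $\tau$ of total mass zero decomposes as $\sum_{I\ne\varnothing}\tau_I$.

Let $B_i\tau$ be the matrix with rows $U_i(\tau(a,\cdot))$, $a\in S_i$. For $i\in I$, the map $B_i$ sends $E_I$ into $D_i\otimes D_i$, and it vanishes on $E_{\{i\}}$. Writing $\tau_{-i}$ for the marginal of $\tau$ on $S_{-i}$, we see that $\tau\in\mathcal T$ if and only if
$$U_i(\tau_{-i})=0\quad\text{and}\quad\sum_{I\ni i,\ |I|\ge2}B_i\tau_I=0\qquad\text{for all }i.\tag{2}$$

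Fix $R\in\{2,3\}$. A **pattern** is a pair $(I,r)$ with weights $r\in\{0,\dots,R-1\}^I$ that sum to $R$. At least two weights in any pattern are positive.

A **splitting** of $\tau$ is a family $\tau_{I,r}\in E_I$ with $\sum_r\tau_{I,r}=\tau_I$ whenever $|I|\ge2$. For a weight $\rho$, put
$$B_i^\rho=\sum_{(I,r):\ i\in I,\ r_i=\rho}B_i\tau_{I,r}.$$
We call $\tau$ **admissible** if it has a splitting such that, for every $i$:

- (a) $U_i(\tau_{-i})=0$.
- (b) $B_i^\rho=0$ for all $\rho\ge1$.
- (c) Each row $a$ of $B_i^0$ attains its maximum at $a$.

**Lemma B.1.** *If $k\ge3$, some $\tau\ne0$ is admissible.*

*Proof.* Take $R=2$. For each $I$ with $|I|\ge2$, use only the pattern that puts weight one on the two smallest indices of $I$. Then $B_1^0=B_2^0=0$.

For $i\ge3$, require $B_i^0$ to equal a scalar $c$ times the orthogonal projection matrix onto $D_i$, with the same $c$ for all $i$. Together with (a) and (b), this gives
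$$\sum_id_i+\sum_id_i^2+\sum_{i\ge3}d_i^2$$
homogeneous linear equations in the $\prod_i(1+d_i)$ unknowns $(\tau,c)$. A nonzero solution exists provided that
$$\sum_{|I|\ge2}\ \prod_{i\in I}d_i\ \ge\ d_1^2+d_2^2+2\sum_{i\ge3}d_i^2.$$

The sets $\{2,i\}$ with $i\ge3$ and $\{1,2,i\}$ with $i\ge4$ each contribute at least $d_i^2$. It remains to check that
$$d_1\sum_{j\ge2}d_j+d_1d_2d_3\ge d_1^2+d_2^2+d_3^2.$$
The first term on the left is at least $d_1^2$ by regularity. If $d_3\ge2$ or $d_1>d_2$, the second is at least $d_2^2+d_3^2$. Otherwise $d_1=d_2$ and $d_3=1$, and the left side is at least $2d_1^2+d_1$. The inequality holds in either case.

A nonzero solution has $\tau\ne0$. Changing its sign if necessary gives $c\ge0$, which yields (c). ∎

**Lemma B.2.** *In a generic game with $k\ge3$, every $\tau\in\mathcal T$ is admissible, with a splitting that is linear in $\tau$.*

*Proof.* Consider the following condition on linear functionals $\Lambda_i$ on $D_i\otimes D_i$.

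(N) If $\Lambda_iB_i=\Lambda_jB_j$ on $D_i\otimes D_j\otimes\mathbb R^{S_{-ij}}$ for all $i\ne j$, then every $\Lambda_i$ is zero.

The condition does not involve $\nu$. It says that a matrix with entries linear in $u$ is injective, so it holds generically if it holds for one payoff profile.

To construct one, note that for $i\in I$ the map $B_i$ acts on $E_I$ as $v\otimes z\mapsto v\otimes M_{i,I}z$, and payoffs can be chosen to make the maps $M_{i,I}\colon\bigotimes_{j\in I\setminus i}D_j\to D_i$ arbitrary.

- For $j\ge2$, set $M_{j,\{1,j\}}=0$, and let the images of the maps $M_{1,\{1,j\}}$ span $D_1$. This is possible because $d_1\le\sum_{j\ge2}d_j$, and it forces $\Lambda_1=0$.
- For each $j\ge2$, pick $l\notin\{1,j\}$ and make $M_{j,\{1,j,l\}}$ onto. This is possible because $d_1d_l\ge d_j$, and it then forces $\Lambda_j=0$.

There are finitely many supports, so in a generic game (N) holds for every equilibrium with $k\ge3$.

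Now take $R=3$ and $\tau\in\mathcal T$. We seek a splitting in which every $B_i^\rho$ vanishes, including for $\rho=0$. By linear duality, it suffices to prove the following. If functionals $\Phi_I$ on $E_I$ and $\Lambda_i^\rho$ on $D_i\otimes D_i$ satisfy
$$\Phi_I=\sum_{i\in I}\Lambda_i^{r_i}B_i\quad\text{on }E_I\text{ for every pattern }(I,r),$$
then $\sum_{|I|\ge2}\Phi_I(\tau_I)=0$.

Compare the patterns with weights $(1,2)$ and $(2,1)$ on a pair $i,j\in I$ and zeros elsewhere. They show that the functionals $\Lambda_i^2-\Lambda_i^1$ meet the hypothesis of (N). Hence $\Lambda_i^2=\Lambda_i^1$.

Next, for distinct $i,j,l\in I$, compare the weights $(1,2,0)$ and $(1,1,1)$. They show that $\Lambda_l^0B_l=\Lambda_l^1B_l$ on $E_I$ whenever $|I|\ge3$.

Thus $\Phi_I=\sum_{i\in I}\Lambda_i^1B_i$ for every $I$ with $|I|\ge2$, and (2) gives $\sum_I\Phi_I(\tau_I)=0$. Solving the linear system on a basis of $\mathcal T$ makes the splitting linear in $\tau$. ∎

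### B.2 A Rotation-Invariant Device

Fix an admissible $\tau$ with its splitting, and write $\tau_{\{i\}}=\tau_i\otimes\nu_{-i}$. Let $\lambda>0$ be small.

*Angles.* Let $\mathbb T=\mathbb R^2/\mathbb Z^2$ and $M=\{\pm(1,0),\pm(0,1),\pm(1,1)\}$. For $\ell\ge2$, let $n_\ell>0$ be the number of $\ell$-tuples from $M$ with sum zero. Define the real functions
$$h(\theta)=\frac16\sum_{m\in M}e^{2\pi\mathrm i\,m\cdot\theta},\qquad K_\ell(\theta_1,\dots,\theta_\ell)=\frac{6^\ell}{n_\ell}\sum_{\substack{m\in M^\ell\\ m_1+\dots+m_\ell=0}}e^{2\pi\mathrm i\sum_jm_j\cdot\theta_j}.$$

The kernel $K_\ell$ is invariant under a common translation of its arguments and integrates to zero in each of them.

A linear map permutes $M$ cyclically, so each element of $M$ occupies any given position in exactly $n_\ell/6$ of the tuples. Consequently, integrating $K_\ell$ against $h$ in all variables but one gives $6h$ in the remaining variable. Integrating against $h$ in all variables gives $1$.

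*Types.* A type of mixer $i$ consists of an angle $\theta_i\in\mathbb T$ and a label in
$$C_i=\{+,-\}\cup(\{0,1,2\}\times S_i).$$
Put $p_i(\pm)=1/5$ and $p_i(\rho,a)=\nu_i(a)/5$. Let $P_i$ be the product of $p_i$ and the uniform distribution on $\mathbb T$.

Let $y_i$ be the signed measure with mass $\lambda$ on $+$ and mass $-\lambda$ on $-$. Write $\tau_{I,r}=\tilde\tau_{I,r}\otimes\nu_{-I}$, and let $\hat\tau_{I,r}$ put mass $\tilde\tau_{I,r}(a)$ on the label profile $(r_i,a_i)_{i\in I}$. Define a signed measure on label profiles by
$$\Pi=\bigotimes_j(p_j-y_j)+\sum_iy_i\otimes\bigotimes_{j\ne i}(p_j-y_j)+\lambda\sum_{(I,r)}\hat\tau_{I,r}\otimes\bigotimes_{j\notin I}(p_j-y_j).\tag{3}$$

Multiply out the brackets. Call agent $j$ *active* in a term if her factor is $y_j$, or if $j\in I$ and $r_j\ge1$. Let $\Pi_J$ be the sum of the terms whose set of active agents is $J$. Then $\Pi_\varnothing=\bigotimes_jp_j$, and the terms with exactly one active agent cancel.

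The **device** is the distribution of types
$$\pi=\bigotimes_jP_j+\sum_{|J|\ge2}\Pi_J\,K_{|J|}(\theta_J)\,d\theta.$$
Its marginals are the $P_i$, and its density relative to $\bigotimes_jP_j$ is $1+O(\lambda)$. It is thus a probability measure for small $\lambda$.

**Lemma B.3.** *There is $s_0>0$, independent of $\lambda$, such that the game extended by $\pi$ has a continuous path of equilibria $\sigma^s$, $s\in[0,s_0]$, with outcomes $\nu+\lambda s^R\tau$. The profile $\sigma^0$ does not depend on angles.*

*Proof.* Let $e_a$ denote the pure action $a$, and put $m_i=\nu_i+\frac54\lambda s^R\tau_i$. The profile $\sigma^s$ is defined as follows:

- Label $(0,a)$ plays $e_a$.
- Label $(\rho,a)$ with $\rho\ge1$ plays $m_i+s^\rho h(\theta_i)(e_a-\nu_i)$.
- Label $\pm$ plays $m_i\pm\frac12s^Rh(\theta_i)\tau_i$.

These are probability vectors for small $s$.

Integrate this profile against a term of $\pi$. An active agent's factor has total mass zero, so $m_j$ drops out and only a multiple of $h(\theta_j)$ remains. The kernel then integrates to one. The net effect is to make the following substitutions in (3):
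$$p_j\mapsto\nu_j+\lambda s^R\tau_j,\qquad y_j\mapsto\lambda s^R\tau_j,\qquad\hat\tau_{I,r}\mapsto s^R\tilde\tau_{I,r}.$$
In particular $p_j-y_j\mapsto\nu_j$, and the outcome is $\nu+\lambda s^R\tau$.

To find agent $i$'s incentives, substitute only for her opponents and group the terms by her own factor. Terms in which she is active carry the extra multiplier $6h(\theta_i)$. There are three groups:

- The factor $p_i$ multiplies $\nu_{-i}+\lambda s^R\tau_{-i}$, on which $U_i$ vanishes by (a).
- The factor $y_i$ multiplies $-\lambda s^R\tau_{-i}$, on which $U_i$ also vanishes by (a).
- The point mass at $(\rho,a)$ multiplies a measure on which $U_i$ equals $\lambda s^{R-\rho}$ times row $a$ of $B_i^\rho$.

By (b), all types are indifferent except possibly those labeled $(0,a)$. By (c), action $a$ is optimal for those. ∎

Set $\mu=\nu+\lambda s_0^R\tau$. For small $\lambda$ it lies within $\delta$ of $\nu$. Actions outside $S$ are then unprofitable, so $\mu$ is a correlated equilibrium of the full game.

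Let $\mathcal F_i$ be the finite-dimensional space of real functions on $C_i\times\mathbb T$ that are, for each label, linear combinations of $1$ and the characters in $M$. The density of $\pi$ lies in $\bigotimes_i\mathcal F_i$.

**Lemma B.4.** *For small $\lambda$, the device is a mixture of at most $\prod_i\dim\mathcal F_i$ product measures, and every posterior over these states is within $\eta/2$ of the prior.*

*Proof.* Consider the products $\bigotimes_if_i$ with $f_i\in\mathcal F_i$, $\int f_i\,dP_i=1$, and $|f_i-1|\le\eta/2$. They affinely span the hyperplane of elements of $\bigotimes_i\mathcal F_i$ with integral one. The constant $1$ is their average when the $f_i$ are drawn uniformly and independently, so it lies in the relative interior of their convex hull.

For small $\lambda$, the density of $\pi$ lies in this hull too, and Carathéodory's theorem bounds the number of states. The posterior of state $\omega$ is $q(\omega)f_i^\omega(t_i)$, which gives the last claim. ∎

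### B.3 Removing the Other Equilibria

Let $V=\bigoplus_i\mathcal F_i\otimes D_i$, with the inner products of $L^2(P_i)$. To a profile $\sigma$ assign the orthogonal projection $x$ of $\sigma-\nu$ onto $V$. These projections form a compact convex set $X$.

Because the density of $\pi$ lies in $\bigotimes_i\mathcal F_i$, two objects are polynomial functions of $x$ alone. One is the outcome, $\phi(x)$. The other is the element $F(x)\in V$ that lists the centered payoff vector of each type. The profile is an equilibrium exactly when $x$ maximizes $\langle F(x),\cdot\rangle$ over $X$.

Let $\mathrm{pr}\colon V\to X$ be the nearest-point map, and put
$$\Psi(w)=F(\mathrm{pr}\,w)+\mathrm{pr}\,w-w.$$
The zeros of $\Psi$ are the points $x+F(x)$ with $x$ an equilibrium. Translating all angles by a common element of $\mathbb T$ acts orthogonally on $V$, preserves $X$, and commutes with $\Psi$.

Let $\mathcal N$ consist of $\mu$ and the Nash equilibria other than $\nu$ of the game restricted to $S$.

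**Lemma B.5.** *For every $\varepsilon>0$ there is a continuous $g\colon V\to V$ with $|g|\le\varepsilon$ such that, at every zero $w$ of $\Psi+g$, the outcome $\phi(\mathrm{pr}\,w)$ is within $\varepsilon$ of $\mathcal N$.*

*Proof.* Since $\Psi(w)+w$ is bounded, the open set $\{|\Psi|<\varepsilon/2\}$ is bounded, and finitely many of its components contain all the zeros. Each such component $O$ is translation invariant, because $\mathbb T$ is connected.

We use a standard consequence of Hopf's theorem (Hirsch, 1976, Chapter 5). Given a ball in $O$, one can change $\Psi$ on a compact subset of $O$ so that all its zeros in $O$ lie in that ball. If $\deg(\Psi,O)=0$, one can remove them altogether. Indeed, perturb $\Psi$ to have finitely many zeros and carry them into the ball by a compactly supported homeomorphism of $O$. In the case of degree zero, extend the boundary map over the ball without zeros.

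Truncating the new map radially at $\varepsilon/2$ on $O$ leaves its zeros unchanged and keeps it within $\varepsilon$ of $\Psi$. It therefore suffices to show that each $O$ either contains a zero whose outcome is in $\mathcal N$ or has degree zero.

*Suppose that $O$ contains a translation-invariant zero.* At an invariant $x$, all terms involving a kernel vanish from both $\phi$ and $F$. The outcome is then a product, and all types of an agent have the same payoffs. Thus $x$ is an equilibrium if and only if its outcome is a Nash equilibrium of the restricted game.

If that equilibrium is not $\nu$, we are done. The invariant points of $X$ with outcome $\nu$ form a convex set of equilibria that contains the projection of $\sigma^0$. By Lemma B.3, they are connected through equilibria to one with outcome $\mu$. The corresponding zeros all lie in $O$.

*Suppose that $O$ contains no invariant zero.* Let $O'$ be $O$ with the subspace of invariant vectors removed. The zeros in $O$ form a compact subset of $O'$.

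For an odd prime $p$, translation by $(1/p,1/p)$ multiplies each character in $M$ by a primitive $p$th root of unity. It thus generates a free, orientation-preserving action of $\mathbb Z_p$ on $O'$. The map $\Psi$ descends to a section of a vector bundle over the manifold $O'/\mathbb Z_p$.

Perturb this section near its zeros to make it transverse to zero. Its lift has finitely many zeros, grouped into orbits of $p$ points of equal sign. Hence $p$ divides $\deg(\Psi,O)$. This holds for every odd prime, so the degree is zero. ∎

### B.4 Rare Types

We now produce the term $g$ within a finite Bayesian game. Call the types of the device *normal*. Each non-mixer has one normal type, and all normal types have payoffs exactly $u$.

Replace $\mathbb T$ by a uniform $L\times L$ grid with $L\ge3$. The characters in $M\cup\{0\}$ remain orthonormal, so $V$, $F$, $\phi$, and Lemma B.4 are unchanged. The set $X$ is replaced by a set $X_L$. Its support function is a Riemann sum, so $X_L\to X$ in the Hausdorff metric.

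Choose a basis of each $\mathcal F_i$ consisting of functions with values in $[0,1]$. For each basis function $f$ and $a\in S_i$, call $\int f\sigma_i(a)\,dP_i$ a *reading*. The vector $z$ of readings lies in a unit cube. When normal types play in $S$, their projection is an affine function $x(z)$ that does not depend on $L$.

Let $o$ range over a second unit cube. Its coordinates $o_{ifja}$ are indexed by mixers $i\ne j$, basis functions $f$ of $\mathcal F_i$, and actions $a\in S_j$. Define a linear map $\mathcal J$ into $V$ by
$$(\mathcal Jo)_i=\sum_{f,j,a}o_{ifja}\,f\otimes U_i(e_a\otimes\nu_{-ij}).$$
It is onto by regularity, and it vanishes at the interior point $o^0_{ifja}=\nu_j(a)$. Let $\mathcal J^+$ be a linear right inverse.

Given $\varepsilon$ and $g$ from Lemma B.5, let $\kappa$ be a sufficiently large fixed multiple of $\varepsilon$. Then the continuous function
$$H(z,o)=o^0+\kappa^{-1}\mathcal J^+g\big(x(z)+F(x(z))+\kappa\mathcal Jo\big)$$
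takes values in the second cube.

**Lemma B.6.** *For every $L$ and $\zeta>0$, one can add finitely many types with bounded shocks, and add product measures to $\pi$, so that the following hold.*

1. *The number of added measures depends only on the game. Their total mass is $O(\kappa)$, and they raise the mass of each normal type by a fraction $O(\kappa)$.*
2. *In every equilibrium in which normal types play in $S$, there is $o$ with $|o-H(z,o)|\le\zeta$. Moreover, up to a positive factor for each type, the centered payoffs of the mixers' normal types are within $\zeta$ of $F(x(z))+\kappa\mathcal Jo$.*

*Proof.* We normalize the prior only at the end, as this does not affect incentives.

*Links.* For each agent $i$ and $a\in S_i$, add a type for whom $a$ is strictly dominant. A *dummy* of agent $i$ is the mixture of these types with weights $\nu_i$.

A *link* is the product of a measure on the types of one agent (the listener), a measure on the types of another (the speaker), and dummies for everyone else. A *signal* of agent $l$ is a number $c+\sum_tQ(t)\sigma_l(b\mid t)$, where $c$ is a constant, $Q$ is a nonnegative measure on her types, and $b$ is an action.

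*Threshold types.* Let $v_1,\dots,v_m$ be signals of agent $l$ that refer to the same action $b$, with measures $Q_1,\dots,Q_m$. Take any finite family of pairs $(\alpha^t,\vartheta^t)$ with $0\ne\alpha^t\in\mathbb R_+^m$.

For each pair, add a type $t$ of an agent $j\ne l$, with designated actions "on" and "off." Her payoff is $\mathbf 1[a_l=b]-c_t$ from on, $0$ from off, and $-3$ from any other action. Add $m$ links. In the $e$th link, the listener $j$ puts mass $\alpha^t_e$ on type $t$, and the speaker $l$ has measure $Q_e$. All $m$ links may be scaled by a common positive factor.

Through these links, type $t$'s gain from playing on is a positive multiple of $\alpha^t\cdot v$ plus a constant. She may also appear as a speaker in further links. In such a link agent $l$ is a dummy, and so contributes only a constant, unless $l$ is the listener.

Suppose that $l$ is never the listener in those links. Once all weights are fixed, we can choose $c_t$ so that type $t$ plays on when $\alpha^t\cdot v>\vartheta^t$ and off when $\alpha^t\cdot v<\vartheta^t$. If $l$ is the listener in one of them, we make that link light enough to move the threshold by as little as we wish. We may take $c_t\in[-1,2]$, since outside this range the type has a dominant action anyway.

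We use two kinds of families.

- A *relay* listens to one signal and has many equally spaced thresholds in $[0,1]$. The share of its types playing on is a signal in $[0,1]$. It is as close as we wish to the input truncated to $[0,1]$.
- The *core* approximates $H$. By the Stone–Weierstrass theorem, each coordinate of $H$ is uniformly close to a linear combination of functions $e^{\alpha\cdot v}$ with $\alpha>0$. Approximate each summand by a staircase in $\alpha\cdot v$ with small steps at distinct thresholds. Represent an upward step by a type who plays a fixed action above the threshold, and a downward step by one who plays it below. At most one small step per summand can be tied. The core therefore carries signals as close as we wish to $H(v)$, using one incoming link per coordinate of $v$.

*Wiring.* Place the core at agent 1, listening to signals of agent 3.

Pass each reading of agent $i$ to agent 3 through relays. Use the route $1\to2\to3$ if $i=1$, the route $3\to1\to2\to3$ if $i=3$, and $i\to3$ otherwise.

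Pass each output of the core through relays at agents 2 and 3. Let $o$ be the resulting signals of agent 3, and feed them back to the core together with the relayed readings.

No threshold type so far speaks to the agent she listens to. With fine enough relays and core, $|o-H(z,o)|\le\zeta$ in every equilibrium.

*Delivery.* For each coordinate $o_{ifja}$, choose $l\in\{1,2,3\}\setminus\{i,j\}$. Relay the coordinate along $3\to1\to2$ until it reaches $l$, and then to a final relay at agent $j$. Only this last link can return to a previous speaker, and we make it suitably light.

In the final relay, on is the action $a$. Each threshold is split into types whose off actions are distributed according to $\nu_j$, and a type whose two actions coincide is given that action as a dominant one. The relay's action distribution is then approximately
$$o_{ifja}\,e_a+(1-o_{ifja})\,\nu_j.$$

Add a delivery link in which this relay speaks, with total mass one, and the normal types of agent $i$ listen, with measure $\kappa fP_i$. Because $i\ne l$, this link does not disturb the relay. Because $U_i(\nu_{-i})=0$, the delivery links together add approximately $\kappa\mathcal Jo$ to the normal types' payoffs.

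Finally, scale all other links by a common small factor, and then fix the constants $c_t$. This makes their mass, and their direct effect on normal types, negligible. Refining the relays or the core adds types but no links, which proves the first claim. ∎

### B.5 Proof of Theorem 2

Fix $\varepsilon>0$. We claim that for large $L$ and small $\zeta$, every equilibrium of the game of Lemma B.6 in which normal types play in $S$ has $\phi(x)$ within $2\varepsilon$ of $\mathcal N$.

Otherwise, take counterexamples with $L\to\infty$ and $\zeta\to0$, and pass to a limit. We obtain $x=x(z)\in X$ and $o=H(z,o)$ such that $x$ maximizes $\langle F(x)+v,\cdot\rangle$ over $X$, where $v=\kappa\mathcal Jo$.

Put $w=x+F(x)+v$. Then $\mathrm{pr}\,w=x$ and $\Psi(w)=-v$. Applying $\kappa\mathcal J$ to the equation $o=H(z,o)$ gives $v=g(w)$. Thus $w$ is a zero of $\Psi+g$ whose outcome is at least $2\varepsilon$ from $\mathcal N$, contradicting Lemma B.5.

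Choose such a game for each $\varepsilon$ in a sequence tending to zero. Each link is one additional state, and non-normal types have probability $O(\varepsilon)$. By Lemmas B.4 and B.6, the sequence is vanishing and $\eta$-correlated.

Consider an equilibrium whose outcome is within $\delta$ of $\nu$. A normal type's belief about her opponents' types is within $O(\lambda+\varepsilon)$ of their unconditional distribution. Her belief about their actions is therefore within $3\delta$ of $\nu_{-i}$, and she plays in $S_i$. By the claim, the outcome is within $O(\varepsilon)$ of $\mathcal N$. The other points of $\mathcal N$ are farther than $3\delta$ from $\nu$, so the outcome is within $O(\varepsilon)$ of $\mu$.

Every accumulation point of equilibrium outcomes is a correlated equilibrium within $O(\lambda)$ of a product distribution. By compactness, for small $\lambda$ it lies either in $\mathcal O$ or at distance less than $\delta$ from $\nu$. In the latter case it equals $\mu$. Hence $\mu=\nu+\lambda s_0^R\tau$ replaces $\nu$.

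Lemma B.1 now gives part 1. For part 2, the splitting in Lemma B.2 is linear, so the same $s_0$ and $\lambda$ work for all $\tau$ in the unit ball of $\mathcal T$. The resulting points $\mu$ cover a neighborhood of $\nu$ in its face. ∎

## Appendix C. Proofs Pertaining to Binary-Action Games

**Proof of Proposition 2.** Agent 1 observes a sign $\alpha_1$, and each agent $i\in\{2,3\}$ observes two signs, $\alpha_i$ and $\gamma_i$. Relative to independent fair coins, the signs have density
$$1+\lambda\big[\gamma_2(\alpha_1+\alpha_3)+\gamma_3(\alpha_1+\alpha_2)+\alpha_1\alpha_2\alpha_3\big].$$
For small $\lambda$, the argument of Lemma B.4 shows that this structure is $\eta$-correlated.

Agent 1's shock adds $\alpha_1\operatorname{sgn}\chi$ to her first action. Every agent also receives noise of size at most $\vartheta$ that has a density and is independent of everything else given her signs. Choosing disjoint supports lets her shock reveal her signs. Multiply all shocks by $\varepsilon$.

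Suppose that equilibrium outcomes converge to $\nu$ along a sequence $\varepsilon\to0$. As before, only actions in $S$ are eventually played. For $i\le3$, let $\sigma_i$ be the probability of the first action, and put
$$x_i=\mathbb E[\alpha_i\sigma_i]\quad(i=1,2,3),\qquad z_i=\mathbb E[\gamma_i\sigma_i]\quad(i=2,3).$$

Apart from noise, agent $i$'s payoff difference $\Delta_i$ is an affine function of her signs. Evaluate $g_{ij}$ and $c_i$ at the current marginals, which converge to $\nu$. The coefficients of the signs are
$$\begin{aligned}
\gamma_2&:\ \lambda(g_{21}x_1+g_{23}x_3), &\qquad \gamma_3&:\ \lambda(g_{31}x_1+g_{32}x_2),\\
\alpha_2&:\ \lambda(g_{23}z_3+c_2x_1x_3), & \alpha_3&:\ \lambda(g_{32}z_2+c_3x_1x_2),\\
\alpha_1&:\ \lambda(g_{12}z_2+g_{13}z_3+c_1x_2x_3)+\varepsilon\operatorname{sgn}\chi.
\end{aligned}$$
If the first four vanish, they determine $x_2,x_3,z_2,z_3$ from $x_1$, and the fifth becomes $\lambda\chi x_1^2+\varepsilon\operatorname{sgn}\chi$.

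Average the strategies over the noise and take any limit point. It is an equilibrium of the game with $\varepsilon=0$, and its outcome is $\nu$. Each agent could obtain her equilibrium payoff by always playing either support action, so every type is indifferent.

All five coefficients therefore vanish in the limit. This gives $\chi x_1^2=0$, so all the $x_i$ and $z_i$ converge to zero.

Now return to $\varepsilon>0$. Let $Y_i$ be the vector of coefficients of $\Delta_i$, including its constant term, and identify $\nu_i$ with the probability of the first action. Optimality gives, for some $c>0$,
$$\mathbb E[(\sigma_i-\nu_i)\Delta_i]\ge c|Y_i|-O(\vartheta\varepsilon).$$
The left side is $o(|Y_i|)$, because $\mathbb E\sigma_i-\nu_i$, $x_i$, and $z_i$ all tend to zero. Hence $|Y_i|=O(\vartheta\varepsilon)$, with a constant that does not depend on $\vartheta$.

Eliminating variables as above yields
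$$\lambda(\chi+o(1))\,x_1^2+\varepsilon\operatorname{sgn}\chi=O(\vartheta\varepsilon).$$
The two terms on the left do not have opposite signs, so the left side is at least $\varepsilon$ in absolute value. For small $\vartheta$, this is a contradiction. ∎
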